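# Exact low-frequency limit of the thermal optical enhancement in the Aubry-André metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Aubry-André chain show that heating switches on sharp absorption peaks, caused by transitions across spectral gaps. We treat this effect analytically in the infinite chain, for every potential strength $0<W<2$ and every Diophantine modulation. We prove that at any temperature $T>0$ each of the infinitely many gaps produces an inverse-square-root resonance. High-order resonances share one line shape, whose typical amplitude does not shrink with the gap. The enhancement therefore survives at arbitrarily low frequency: averaged over $\ln\omega$, the regular conductivity tends exactly to $(\xi/\pi)\int_\Sigma(-f')\,dE$. Here $\xi=1/\ln(2/W)$, $\Sigma$ is the spectrum and $f$ is the Fermi function. At half filling this limit is zero at $T=0$, but tends to $\xi/\pi$ as $T\to0^+$, a value that diverges at the localization transition. The same resonances add a diffusive term to ballistic spreading, with a coefficient that tends to $4/\pi$ at the transition.

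## I. Introduction

In one dimension a quasiperiodic potential, unlike a random one, may have to exceed a threshold before it localizes a particle. In the Aubry-André (AA) model with unit hopping, this metal-insulator transition (MIT) occurs at $W=2$ [1,2]. Below it transport is ballistic [3], and the correlation length $\xi=1/\ln(2/W)$ diverges as $W\to2$.

Less is known at finite frequency. Mott-type arguments have been adapted to the Maryland model [4] and to chains with power-law hopping [5]. In the extended phase of a related chain, Riche *et al.* [6] found numerically that ground-state absorption is strongly suppressed at low frequency, as in a superlattice.

The closest work is that of Liquito *et al.* [7]. In finite AA chains they observed an effective optical gap at $T=0$, and large peaks that appear when heating lifts Pauli blocking. They proposed that states on the two sides of a gap couple in pairs. They also argued heuristically that a peak broadened by $\eta$ has a height proportional to $\eta^{-1/2}$.

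On the mathematical side, the decay rate of the gap widths [8,9] and the square-root behavior of spectral measures at gap edges [10] are now known. The conductivity also requires current matrix elements between two different energies. To our knowledge these have not been determined for the AA metal, nor has the limit $\omega\to0$ of the absorption at $T>0$.

In this work we obtain both, with no expansion in $W$ and no numerical input. First, we prove the $\eta^{-1/2}$ law for every gap, together with its prefactor and full temperature dependence. Second, we derive the line shape of the high-order resonances. Third, we sum all the resonances. Writing $\sigma=\mathrm{Re}\,\sigma_{\rm reg}$, our main result is

$$
\boxed{\;\bar\sigma\equiv\lim_{\Omega\to0}\frac{1}{\ln(1/\Omega)}\int_\Omega^\infty\sigma(\omega)\frac{d\omega}{\omega}=\frac{\xi}{\pi}\int_\Sigma\left[-f'(E)\right]dE\;}
\tag{1}
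$$

for every $T>0$ and every chemical potential $\mu$. The peaks seen in Ref. [7] are thus the first members of an infinite series, and a warm AA metal has no optical gap, even in an averaged sense.

Section II introduces the model and the known results that we use. Section III decomposes the Kubo-Greenwood formula into one channel per gap. Section IV presents the results and Sec. V concludes. The proofs are in Appendices A–F.

## II. Aubry-André Model

We set the hopping, the lattice constant, $e$, $\hbar$ and $k_B$ to one, and consider

$$
(H\psi)(j)=-\psi(j+1)-\psi(j-1)+W\cos(bj+\phi)\,\psi(j),\qquad b=2\pi\beta ,
$$

on the infinite chain. Observables are averaged over $\phi$. We assume that $\beta$ is Diophantine: $\|n\beta\|\ge c|n|^{-\tau}$ for all $n\neq0$, where $\|\cdot\|$ is the distance to the integers. The golden mean has $\tau=1$. Unless stated otherwise, $0<W<2$. The positive constants $c,C$ may change from line to line and do not depend on gap labels.

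The substitution

$$
\psi(j)=\sum_n u(n)\,e^{i(k+bn)j+in\phi}
\tag{2}
$$

maps $H$ and the current $J$ to the dual operators

$$
(K_ku)(n)=\tfrac W2\left[u(n+1)+u(n-1)\right]-2\cos(k+bn)\,u(n),\qquad V_k=\partial_kK_k=2\sin(k+bn).
$$

### A. Spectral properties

Let $N(E)$ be the integrated density of states. We use the following theorems.

* **(S1)** $N$ is absolutely continuous [11], and $|N(E)-N(E')|\le C|E-E'|^{1/2}$ [12].
* **(S2)** The gaps $(E_\ell^-,E_\ell^+)$ are labeled by integers $\ell\ne0$, with $N$ equal to the fractional part $\{\ell\beta\}$ in gap $\ell$ [13]. All are open [12], and their widths are $\Delta_\ell=e^{-|\ell|/\xi+o(|\ell|)}$ [8,9]. We denote their centers by $E_\ell$.
* **(S3)** The spectrum has length $|\Sigma|=4-2W$ [14]. The Lyapunov exponent vanishes on $\Sigma$ [15], so $N'>0$ almost everywhere (a.e.) on $\Sigma$ [16].
* **(S4)** For a.e. $k$, $K_k$ has an orthonormal eigenbasis $\chi_s$ [2], and $\int dk\sum_s|\chi_s(0)\chi_s(n)|\le Ce^{-c|n|}$ [17].
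* **(S5)** As $E$ approaches $E_\ell^\pm$ from outside the gap, $|N(E)-N(E_\ell^\pm)|$ is asymptotic to a nonzero constant times $|E-E_\ell^\pm|^{1/2}$.

Statement (S5) is Corollary 1.1 of Ref. [10] applied to the reflectionless measure $dN$. The constant is nonzero because the zero of the Borel transform, which is the maximum of the Lyapunov exponent in the gap, is not at an edge. Equation (1) does not rely on (S5).

### B. Quasi-Bloch states

Let $[k]\in[0,\pi]$ be the distance from $k$ to $2\pi\mathbb Z$, which we call the reduced momentum. Define the dispersion $E(k)$ by $\pi N(E(k))=[k]$. It increases on $[0,\pi]$ and jumps by $\Delta_\ell$ at $\kappa_\ell=\pi\{\ell\beta\}$.

By (S1) and (S3), the velocity $v=E'$ is positive a.e. on $(0,\pi)$, and for bounded $g$

$$
|E(k)-E(k')|\ge c\left([k]-[k']\right)^2,\qquad \int_0^\pi g(E(k))\,v(k)\,dk=\int_\Sigma g(E)\,dE .
\tag{3}
$$

Appendix A shows that for a.e. $k$ the real normalized eigenvectors of $K_k$ can be labeled as $u_k^m(n)=u_{k+bm}(n-m)$, $m\in\mathbb Z$, with eigenvalues $E(k+bm)$. Moreover $\langle u_k|V_k|u_k\rangle=v(k)$, and for some $a>0$

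$$
Y(k)=\sum_ne^{a|n|}u_k(n)^2\quad\text{is integrable over }k.
\tag{4}
$$

Labeling dual eigenvectors by the rotation number is a known idea [18]. We derive the version needed here.

## III. Kubo-Greenwood Conductivity

Let $P$ be the spectral projection of $H$. The current-current correlation measure [19] is the phase average $\mathcal M(dE,dE')$ of $\langle0|P(dE)JP(dE')J|0\rangle$. The absorptive regular conductivity is

$$
\sigma(\omega)=\pi\int_{E<E'}\mathcal M(dE,dE')\,F(E,E')\,\delta(\omega-E'+E),\qquad F=\frac{f(E)-f(E')}{E'-E}.
$$

It is a positive measure in $\omega$, and all our statements concern its integrals. In the quasi-Bloch basis (Appendix A),

$$
\mathcal M=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sum_m\langle u_k|V_k|u_k^m\rangle^2\;\delta_{E(k)}\otimes\delta_{E(k+bm)} .
\tag{5}
$$

By reflection symmetry we may restrict to $0<k<\pi$ and double the result. Put $m=-\ell$ and $k=\kappa_\ell-q$, so that the final momentum is $-\kappa_\ell-q$ modulo $2\pi$. The transition raises the energy exactly when $q>0$. Hence $\sigma=\sum_{\ell\neq0}\sigma_\ell$, with

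$$
\sigma_\ell(\omega)=\int_0^{\kappa_\ell}dq\;J_\ell(q)^2\,F\;\delta\big(\omega-\omega_\ell(q)\big),\qquad \omega_\ell(q)=E(\kappa_\ell+q)-E(\kappa_\ell-q).
\tag{6}
$$

Here $J_\ell(q)=\langle u_k|V_k|u_k^{-\ell}\rangle$, and $F$ is evaluated at the two energies. For $q<\min(\kappa_\ell,\pi-\kappa_\ell)$ the two states lie symmetrically, in filling, about gap $\ell$. On this branch Eq. (6) makes the pairing rule of Ref. [7] exact.

The two reduced momenta differ by $2\min(q,\pi-\kappa_\ell)$, which bounds $\omega_\ell$ through Eq. (3). Splitting the sum that defines $J_\ell$ at $n=-\ell/2$ gives $J_\ell^2\le Ce^{-a|\ell|/2}[Y(k)+Y(k-b\ell)]$. Therefore

$$
\omega_\ell(q)\ge c\min(q,|\ell|^{-\tau})^2,\qquad\int J_\ell^2\,dq\le Ce^{-c|\ell|}.
\tag{7}
$$

We give each transition the weight $w_\ell(dq)=J_\ell^2\,dq/\omega_\ell$. Each $w_\ell$ is a finite measure, because $\omega_\ell\ge\Delta_\ell$ for small $q$.

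A transition *crosses* $x\in(0,\pi)$ if its reduced momenta lie on opposite sides of $x$. This requires $q>|x-\kappa_\ell|$. The total weight $s_\ell(x)$ of such transitions is continuous in $x$. By Eq. (7), for some fixed $c_1>0$,

$$
s_\ell(x)\le \frac{Ce^{-3c_1|\ell|}}{(x-\kappa_\ell)^2}.
\tag{8}
$$

## IV. Results

### A. DC conductivity and Drude weight

The $m=0$ term of Eq. (5) gives the Drude weight $D=\pi^{-1}\int_\Sigma(-f')\,v\,dE$, which reduces to $v_F/\pi$ at $T=0$.

The $f$-sum rule [20] ties the velocity to the absorption at each filling separately. Define $A(x)=\int_0^x\langle u_k|\partial_kV_k|u_k\rangle\,dk$, so that $|A|\le2\pi$. Appendix B shows that

$$
A(x)-2\sum_{\ell'}s_{\ell'}(x)=\begin{cases}v(x)&\text{for a.e. }x,\\ 0&\text{for }x=\kappa_\ell\ \text{(any }\ell).\end{cases}
\tag{9}
$$

We can therefore attach a velocity to every gap:

$$
v_\ell\equiv2s_\ell(\kappa_\ell)=A(\kappa_\ell)-2\sum_{\ell'\ne\ell}s_{\ell'}(\kappa_\ell),\qquad0\le v_\ell\le2\pi .
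$$

The last expression is the formula for $v$ with channel $\ell$ removed. In other words, the Drude weight that a gap destroys reappears in its own channel, however narrow the gap is. For every continuous $g$, these velocities satisfy (Appendix B)

$$
\lim_{L\to\infty}\frac1{2L}\sum_{0<|\ell|\le L}g(E_\ell)\,v_\ell=\frac1\pi\int_\Sigma g(E)\,dE .
\tag{10}
$$

### B. AC conductivity

#### 1. Zero temperature

At half filling ($\mu=0$), only transitions that cross $\pi/2$ contribute, and they have $F=1/\omega$. Since $|\kappa_\ell-\pi/2|\ge\frac\pi2\|2\ell\beta\|\ge c|\ell|^{-\tau}$, Eq. (7) shows that channel $\ell$ is silent below a frequency $c|\ell|^{-2\tau}$. Summing Eq. (8) over the remaining channels gives

$$
\int_0^\Omega\sigma(\omega)\,d\omega\le C\exp\left(-c\,\Omega^{-1/(2\tau)}\right).
\tag{11}
$$

This accounts for the effective gap of Ref. [7], and it implies $\bar\sigma=0$ at $T=0$.

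#### 2. Finite temperature

**Every gap gives a divergent peak.** Let $\sigma_\ell^{\rm b}$ be the part of Eq. (6) with $q<\min(\kappa_\ell,\pi-\kappa_\ell)$. It vanishes below $\Delta_\ell$. Appendix D proves that for every $\ell$ there are constants $J_\ell^0\ne0$ and $0<m_\ell^*<\infty$, independent of $T$ and $\mu$, such that as $x\to0^+$

$$
\int_{\Delta_\ell}^{\Delta_\ell+x}\sigma^{\rm b}_\ell\,d\omega=F_\ell\,(J_\ell^0)^2\sqrt{2m_\ell^*x}\;[1+o(1)],
\tag{12}
$$

where

$$
F_\ell=F(E_\ell^-,E_\ell^+)=\frac{\sinh(\Delta_\ell/2T)}{\Delta_\ell\left[\cosh(\Delta_\ell/2T)+\cosh\left((E_\ell-\mu)/T\right)\right]} .
$$

Now broaden $\sigma_\ell^{\rm b}$ with a Lorentzian of half-width $\eta\to0$. Integrating by parts and using Eq. (12), its value at $\omega=\Delta_\ell+\eta s$ is asymptotic to $F_\ell(J_\ell^0)^2\sqrt{m_\ell^*/2\eta}\;\mathrm{Re}\,(s+i)^{-1/2}$. This profile is largest at $s=1/\sqrt3$, where

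$$
\sigma_{\rm peak}\simeq\frac{3^{3/4}}4\,F_\ell\,(J_\ell^0)^2\sqrt{m_\ell^*/\eta}\,.
\tag{13}
$$

All other transitions add nonnegative terms.

For $\Delta_\ell\ll|E_\ell-\mu|$, the factor $F_\ell$ is largest when $z=|E_\ell-\mu|/2T$ solves $z\tanh z=1/2$, that is, at $T\approx0.65\,|E_\ell-\mu|$. The optimal temperature is thus set by the distance of the gap from the Fermi level, and not by the peak frequency.

**High-order peaks share one line shape.** Appendix E proves that as $|\ell|\to\infty$, uniformly in $1\le r\le\infty$,

$$
\int_0^{r\Delta_\ell}\sigma_\ell\,\frac{d\omega}\omega=\frac{v_\ell}2\left[-f'(E_\ell)\right]\sqrt{1-r^{-2}}+o(1).
\tag{14}
$$

In this integrated sense,

$$
\sigma_\ell(\omega)\simeq\left[-f'(E_\ell)\right]\frac{v_\ell\,\Delta_\ell^2}{2\omega\sqrt{\omega^2-\Delta_\ell^2}},\qquad\omega>\Delta_\ell .
$$

This is the shape known for a single Peierls gap [21], multiplied by a thermal factor. What is new is that it becomes exact at any $W<2$, although other gaps accumulate at both edges. At fixed $\omega/\Delta_\ell$, its height contains no factor of $\Delta_\ell$.

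**Low-frequency limit.** By Eq. (12), $\sigma$ is unbounded near every $\Delta_\ell$. It therefore has no finite pointwise limit as $\omega\to0$, and an average is necessary.

Each channel contributes $-f'(E_\ell)v_\ell/2$ to $\int\sigma\,d\omega/\omega$, and about $2\xi\ln(1/\Omega)$ gaps are wider than $\Omega$. Together with Eq. (10), this gives Eq. (1). Appendix F controls the errors.

With units restored, $\bar\sigma=2\xi G$. Here $G=(e^2/h)\int_\Sigma(-f')\,dE$ is the Landauer conductance of a wire that transmits perfectly on $\Sigma$.

**Approach to the transition.** Equation (1) has three consequences.

(i) *The limits $\omega\to0$ and $T\to0$ do not commute.* By (S1), a gap that meets $[-x,x]$ has $|\kappa_\ell-\pi/2|\le C\sqrt x$, and hence $|\ell|\ge cx^{-1/(2\tau)}$. By (S2), such gaps have total width $o(x)$. At half filling, therefore,

$$
\bar\sigma\big|_{T=0}=0,\qquad\lim_{T\to0^+}\bar\sigma=\frac\xi\pi=\frac1{\pi\ln(2/W)}.
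\tag{15}
$$

This jump diverges as $2/[\pi(2-W)]$ at the MIT. Since $\bar\sigma\le\xi/\pi$ always, it is the largest value that any $T$ and $\mu$ can give.

(ii) *There is a temperature-independent sum rule.* By (S3),

$$
\int\bar\sigma\,d\mu=\mathcal D\equiv\frac{4-2W}{\pi\ln(2/W)}\;\longrightarrow\;\frac4\pi\qquad(W\to2^-).
\tag{16}
$$

At high temperature, $\bar\sigma\simeq\mathcal D/4T$.

(iii) *The absorption outlasts the Drude peak.* At fixed $T$ and $\mu$, Eq. (1) gives $\mathcal D\min_{|E|\le4}(-f')\le\bar\sigma\le\mathcal D/4T$. Thus $\bar\sigma$ stays finite and nonzero as $W\to2^-$, whereas $D\le2\bar\sigma/\xi\to0$. For $W>2$, on the other hand, $\bar\sigma=0$ (Appendix F).

The constant $\mathcal D$ is a diffusion constant. For a particle released from one site, write the mean-square displacement as $\langle x^2(t)\rangle=t^2\int v^2dN+\mathcal R(t)$. Appendix F shows that

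$$
\lim_{t\to\infty}\frac1{\ln t}\int_1^t\frac{\mathcal R(t')}{2t'}\,\frac{dt'}{t'}=\mathcal D .
\tag{17}
$$

Averaged over $\ln t$, the correction to ballistic spreading is therefore $2\mathcal Dt$.

## V. Conclusion

We have shown that thermal activation in the AA metal produces one resonance for every gap. Summed over all gaps, these give the finite low-frequency conductivity of Eq. (1). At low temperature it equals $2\xi e^2/h$ at half filling, so the enhancement is measured by the correlation length and diverges at the MIT.

Our results have three limitations. They concern noninteracting particles, and make no claim at $W=2$ itself. The limit $\Omega\to0$ is taken at fixed $W$ and $T$, and we have not obtained a convergence rate. We expect convergence to be slow at low $T$, because the thermal window must contain many gaps wider than $\Omega$. Finally, a finite relaxation rate will wash out the resonances below it. Equations (13) and (17) should be the easiest to test, the latter in expansion experiments with cold atoms.

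## Appendix A: Labeling of the quasi-Bloch states

By (S4), for small $h>0$ the numbers $B_s=\sum_ne^{h|n|}|\chi_s(n)|\ge1$ satisfy

$$
\int dk\sum_s|\chi_s(0)|\,B_s<\infty .
\tag{A1}
$$

An eigenvector cannot vanish on two adjacent sites. Translating Eq. (A1) by one site therefore shows that all $B_s$ are finite for a.e. $k$. The function $U(z)=\sum_n\chi_s(n)z^n$ is then analytic and bounded by $B_s$ for $|\ln|z||<h$. It gives a solution $\psi(j)=e^{ikj}U(e^{i(bj+\phi)})$ of $H\psi=E\psi$.

*Labels.* The current $\mathrm{Im}[\psi(j)^*\psi(j+1)]$ is independent of $j$, and hence of $\phi$. If it vanished, $U/U^*$ on the unit circle would be multiplied by $e^{-2ik}$ under rotation by $b$. This forces $2k\in b\mathbb Z+2\pi\mathbb Z$, and we discard these $k$. Then $U$ has no zero on the unit circle, and it has a winding number $m$.

The phase steps $\arg[\psi(j+1)/\psi(j)]$ lie all in $(0,\pi)$ or all in $(-\pi,0)$. Their mean equals $k+bm$ modulo $2\pi$, so $\mathrm{Re}\,\psi$ changes sign with density $[k+bm]/\pi$. By Sturm's oscillation theorem this density is $N(E)$. Hence $E=E(k+bm)$.

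Eigenvalues of $K_k$ are simple, so each $m$ occurs at most once. Call the eigenvector $u_k^m$, and set $u_k^m=0$ if $m$ is absent. Translation gives $u_k^m(n)=u_{k+bm}(n-m)$, with $u_k=u_k^0$. Averaging the completeness relation $\sum_mu_k^m(0)^2=1$ over $k$ shows that $\|u_k\|^2$ has mean one. Thus no label is absent, for a.e. $k$.

*Decay.* Let $I(\rho)$ be the mean of $\ln|U|$ on the circle $|z|=e^\rho$. It is convex, with $I\le\ln B_s$ and $I'(0)=m$. By normalization, $|U(z_0)|\ge1$ at some point $z_0$ of the unit circle.

The function $\ln B_s-\ln|U|$ is nonnegative and superharmonic. The harmonic measure of the annulus $|\ln|z||<h/2$ seen from $z_0$ has a density bounded below. It follows that $I(\pm h/2)\ge-C\ln B_s$, and convexity then gives $|m|\le C\ln B_s$. For small $a$, therefore,

$$
\int Y\,dk=\int dk\sum_me^{a|m|}u_k^m(0)^2\le\int dk\sum_s|\chi_s(0)|\,B_s<\infty,
$$

which is Eq. (4).

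*Velocity.* We have $[E(k')-E(k)]\langle u_k|u_{k'}\rangle=\langle u_k|K_{k'}-K_k|u_{k'}\rangle$. By Lusin's theorem, $u_k$ is continuous on sets of nearly full measure. Letting $k'\to k$ within such a set gives $\langle u_k|V_k|u_k\rangle=E'(k)$ a.e.

*Averages.* Let $O$ be a bounded operator built from $H$ and $J$, with dual $O_k$. Aubry duality equates the phase average of $\langle0|O|0\rangle$ with the $k$ average of $\langle0|O_k|0\rangle$. Insert the basis $u_k^m$ and shift $k\to k-bm$ in each term. The result is the $k$ average of $\langle u_k|O_k|u_k\rangle$, which gives Eq. (5).

## Appendix B: Sum rule and gap velocities

For a polynomial $G$, periodicity gives $\int dk\,\partial_k\langle0|G(K_k)V_k|0\rangle=0$. Explicitly,

$$
\frac1\pi\int_0^\pi G(E(k))\,A'(k)\,dk+\int\mathcal M(dE,dE')\,\frac{G(E)-G(E')}{E-E'}=0,
$$

where the quotient means $G'(E)$ on the diagonal. By approximation this holds for all continuously differentiable $G$.

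Take $G(E)=\int_E^\infty g$, with $g$ continuous and compactly supported. Equations (3) and (5) then give

$$
\int dE\;g(E)\Big[A(x)-v(x)\mathbf 1_\Sigma(E)-2\sum_\ell s_\ell(x)\Big]_{x=\pi N(E)}=0 .
$$

The bracket thus vanishes for a.e. $E$. On $\Sigma$ this is the first line of Eq. (9), since $N$ is absolutely continuous. In an open gap it is the second line.

To prove Eq. (10), fix a large $L_0$ and set $\tilde v=A-2\sum_{|\ell'|\le L_0}s_{\ell'}$. This function is continuous, lies in $[0,2\pi]$, and decreases to $v$ a.e. as $L_0\to\infty$.

Let $|\ell|>L_0$. By Eq. (8), $|\tilde v(\kappa_\ell)-v_\ell|\le Ce^{-c_1L_0}$, unless

$$
|\kappa_\ell-\kappa_{\ell'}|<e^{-c_1|\ell'|}\quad\text{for some }\ell'\neq\ell\text{ with }|\ell'|>L_0 .
$$

For a given $\ell'$, the Diophantine condition separates these exceptional $\ell$ from each other, and from $\ell'$, by at least $ce^{c_1|\ell'|/\tau}$. At most $C(L+|\ell'|)e^{-c_1|\ell'|/\tau}$ of them lie in $[-L,L]$. Summing over $\ell'$, they make up a fraction $O(e^{-cL_0})$ of all labels.

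Replacing $v_\ell$ by $\tilde v(\kappa_\ell)$ in Eq. (10) therefore costs $O(e^{-cL_0})$. The $\kappa_\ell$ are equidistributed, and $g(E(x))\tilde v(x)$ is Riemann integrable. The modified average thus tends to $\pi^{-1}\int_0^\pi g(E(x))\tilde v(x)\,dx$. Letting $L_0\to\infty$ and using Eq. (3) proves Eq. (10).

## Appendix C: Isolation of a resonant pair

Fix $\ell$ and drop it from $\kappa,\Delta,\omega,J,w$. Let $\Lambda\ge\ell^2$ be sufficiently large. Set $\delta=\exp(-\Lambda^{1/4})$ and $\varepsilon=\delta\Lambda^p$, where $p$ is a large constant.

For $k=\kappa-q$, let $\Pi_q$ project onto $u_k$ and $u_k^{-\ell}$. Define $y(q)=2w\big((0,q)\big)$, so that $y\le v_\ell$ for $q<\delta$.

We exclude a set $Z\subset(0,\delta)$, consisting of the null sets above and of those $q$ for which either

* $Y(k+bm)>(1+m^2)e^{a\Lambda/8}$ for some $m$, or
* $\kappa\pm q$ lies within $e^{-c_1|\ell'|}$ of some $\kappa_{\ell'}$ with $|\ell'|>\Lambda$.

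By Eq. (4) and Markov's inequality, $|Z|\le Ce^{-c\Lambda}$. We claim that for $q,q'\in(0,\delta)\setminus Z$,

$$
\|\Pi_q-\Pi_{q'}\|\le\varepsilon,
\tag{C1}
$$

$$
v(\kappa\pm q)=y(q)+O(\varepsilon),
\tag{C2}
$$

and that for all $q<\delta$,

$$
\omega(q)=\Delta+2\int_0^qy+O(\varepsilon q+e^{-c\Lambda}).
\tag{C3}
$$

*Proof of (C1).* Expand $u_{k'}^j$, with $k'=\kappa-q'$ and $j\in\{0,-\ell\}$, in the basis $u_k^m$. The Cauchy-Schwarz inequality gives

$$
\langle u_k^m|u_{k'}^j\rangle^2\le Y(k+bm)\,Y(k'+bj)\,e^{-a|m-j|}.
$$

The labels $|m|>\Lambda$ therefore carry a total weight at most $Ce^{-a\Lambda/2}$.

For $|m|\le\Lambda$ with $m\notin\{0,-\ell\}$, the two reduced momenta differ by at least

$$
2\pi\min\big(\|m\beta\|,\|(m+\ell)\beta\|\big)-2\delta\ge c\Lambda^{-\tau}.
$$

By Eq. (3), the energies differ by at least $c\Lambda^{-2\tau}$. Since $\|K_k-K_{k'}\|\le2\delta$, these labels carry a weight at most $C\delta^2\Lambda^{4\tau}$. This bounds $(1-\Pi_q)\Pi_{q'}$, and exchanging $q$ and $q'$ gives (C1).

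*Proof of (C2).* For $x=\kappa\pm q$, subtracting the two lines of Eq. (9) gives

$$
v(x)=A(x)-A(\kappa)+2\sum_{\ell'}\left[s_{\ell'}(\kappa)-s_{\ell'}(x)\right].
$$

The difference of the $A$ terms is $O(\delta)$. The labels $|\ell'|>\Lambda$ contribute $O(e^{-c\Lambda})$. This follows from Eq. (8), using the Diophantine condition at $\kappa$ and the definition of $Z$ at $x$.

For $|\ell'|\le\Lambda$, a transition contributes only if one of its reduced momenta lies between $\kappa$ and $x$. In each channel, this confines its parameter $q''$ to a set of measure at most $3\delta$. The transitions with $\ell'=\ell$ and $q''<q$ give exactly $y(q)$. All the others have $q''\ge c\Lambda^{-\tau}$, and hence frequency at least $c\Lambda^{-2\tau}$. Since squared matrix elements are at most $4$, they contribute $O(\delta\Lambda^{2\tau+1})$ in total.

*Proof of (C3).* By Eq. (3), $\omega(q)-\Delta$ is the integral of $v$ over $(\kappa-q,\kappa+q)$, plus the widths of the other gaps in that interval. Those gaps have labels $|\ell'|>\Lambda$, so their total width is $O(e^{-c\Lambda})$. Now apply (C2) outside $Z$, and the boundedness of $v$ and $y$ on $Z$.

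## Appendix D: Peak of a fixed gap

Apply Appendix C with $\delta_n=2^{-n}$, and choose $q_n\in(0,\delta_n)$ outside $Z_n\cup Z_{n-1}$. Since $\sum_n\varepsilon_n<\infty$, (C1) shows that $\Pi_{q_n}$ converges to a rank-two projector $\Pi_0$. It also shows that $\Pi_q\to\Pi_0$ uniformly for $q\in(0,\delta_n)\setminus Z_n$.

On the range of $\Pi_0$, the operator $K_\kappa$ has the two distinct eigenvalues $E_\ell^\pm$, with eigenvectors $u_\pm$. The individual eigenvectors therefore converge as well, up to sign. Put $J^0=\langle u_-|V_\kappa|u_+\rangle$. Because $|Z_n|=o(\delta_n)$,

$$
\frac1\delta\int_0^\delta\left|J(q)^2-(J^0)^2\right|dq\to0\qquad(\delta\to0).
$$

By (S5), $\omega(q)=\Delta+q^2/2m^*+o(q^2)$ with $0<m^*<\infty$. Inserting both facts in Eq. (6) gives Eq. (12), provided that $J^0\ne0$.

To show this, let $\psi_\pm$ be the solutions obtained from $u_\pm$ through Eq. (2). They are nontrivial for a.e. $\phi$. The operator $K_\kappa$ commutes with the reflection $n\to-\ell-n$, so $u_\pm$ have definite parity. Each $e^{i\ell\phi/2}\psi_\pm$ is then real or purely imaginary. The Wronskian

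$$
\mathcal W(\phi)=\psi_-(0)^*\psi_+(1)-\psi_-(1)^*\psi_+(0)
$$

is thus real up to a fixed phase. Its value at site $j$ is $\mathcal W(\phi+bj)$, and its phase average has modulus $|J^0|$.

We now use Teschl's oscillation theorem [22]. On a finite stretch of chain, the nodes of the Wronskian count the eigenvalues in $(E_\ell^-,E_\ell^+)$, for the boundary conditions set by the two solutions. Since $N$ is constant on this interval, the nodes have zero density. By ergodicity, $\mathcal W$ cannot take both signs on sets of positive measure.

Nor can $\mathcal W$ vanish a.e., because its increments are $\pm\Delta\,\psi_-^*\psi_+$. If it did, $\psi_-$ would vanish at a site where $\psi_+\neq0$ and also at the next site, and hence everywhere. The average of $\mathcal W$ is therefore nonzero, and so is $J^0$.

## Appendix E: Line shape of high-order peaks

Take $\Lambda=\ell^2$, so that $\delta=e^{-\sqrt{|\ell|}}$. On the range of $\Pi_q$, the current $V_k$ has diagonal entries $v(\kappa-q)$ and $-v(\kappa+q)$, and off-diagonal entry $J(q)$. By (C2),

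$$
\mathrm{tr}\,(\Pi_qV_k\Pi_q)^2=2(J^2+y^2)+O(\varepsilon).
$$

By (C1), this trace varies by only $O(\varepsilon)$ over $(0,\delta)\setminus Z$.

To evaluate it, use Eq. (7) to choose $q'\in(\delta/2,\delta)\setminus Z$ with $J(q')^2\le Ce^{-c|\ell|}/\delta$. The weight of all $q>q'$ is at most $Ce^{-c|\ell|}/\delta^2$. Both bounds are much smaller than $\varepsilon$. Hence $y(q')=v_\ell+O(\varepsilon)$, the total weight of the channel is $v_\ell/2+O(\varepsilon)$, and

$$
J(q)^2=v_\ell^2-y(q)^2+O(\varepsilon),\qquad q\in(0,\delta)\setminus Z .
\tag{E1}
$$

Fix $v_*>0$ and suppose first that $v_\ell\ge v_*$. Introduce $z=2v_\ell q/\Delta$, $R=\omega/\Delta\ge1$ and $S=y/v_\ell\in[0,1]$. By (S2), $e^{-c\Lambda}\ll\Delta\ll\delta$. Equations (C3) and (E1), together with $y'=2J^2/\omega$, then give

$$
R(z)=1+\int_0^zS\,dz'+o(1),\qquad S(z)=\int_0^z\frac{1-S^2}R\,dz'+o(1),
$$

uniformly for bounded $z$. The integrands are Lipschitz functions of $(R,S)$ in this domain. By Gronwall's inequality, $R$ and $S$ converge to the solution without error terms, which is

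$$
R=\sqrt{1+z^2},\qquad S=\frac z{\sqrt{1+z^2}}=\sqrt{1-R^{-2}} .
$$

Since $\omega$ increases on $(0,\delta)$, the weight at frequencies up to $r\Delta$ is $\frac12v_\ell\sqrt{1-r^{-2}}+o(1)$. The convergence is uniform in $r$, because both sides are monotone and the total weights agree.

If $v_\ell<v_*$, both sides are at most $v_*/2+o(1)$. As $v_*$ is arbitrary, the estimate holds for all $\ell$. Finally, for $q<\delta$ both energies are within $o(1)$ of $E_\ell$, so $F=-f'(E_\ell)+o(1)$. This proves Eq. (14).

## Appendix F: Sum over resonances

*Proof of Eq. (1).* Put $L=\xi\ln(1/\Omega)$. By Eq. (7) and $F\le1/4T$, channel $\ell$ contributes at most $Ce^{-c|\ell|}/(T\Omega)$ to $\int_\Omega^\infty\sigma\,d\omega/\omega$. For a large enough constant $C_0$, the labels $|\ell|>C_0L$ contribute $O(1)$ in total.

By Eq. (14), each remaining channel contributes

$$
\frac{v_\ell}2\left[-f'(E_\ell)\right]\Theta_\ell+o(1),\qquad\Theta_\ell=1-\sqrt{\max\left(0,\,1-\Delta_\ell^2/\Omega^2\right)} .
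$$

The errors are bounded and vanish as $|\ell|\to\infty$, uniformly in $\Omega$. They therefore sum to $o(L)$.

Fix $\zeta>0$ and let $\Omega\to0$. By (S2), $\Theta_\ell=1$ for $|\ell|<(1-\zeta)L$, while $\Theta_\ell\to0$ uniformly for $|\ell|>(1+\zeta)L$. There are $O(\zeta L)$ bounded terms in between. Equation (10) with $g=-f'$ now gives

$$
\int_\Omega^\infty\sigma\,\frac{d\omega}\omega=L\left[\frac1\pi\int_\Sigma(-f')\,dE+O(\zeta)+o(1)\right].
$$

Letting $\zeta\to0$ proves Eq. (1).

*Proof of Eq. (17).* The same argument with $F$ and $-f'$ replaced by one gives

$$
Q(\Omega)\equiv\sum_\ell w_\ell\{\omega_\ell>\Omega\}=[\mathcal D+o(1)]\ln(1/\Omega).
$$

The displacement is the time integral of $J$, so

$$
\langle x^2(t)\rangle=\int\mathcal M(dE,dE')\,\frac{4\sin^2[(E-E')t/2]}{(E-E')^2}.
\tag{F1}
$$

The diagonal part is the ballistic term. For the remainder, exchanging the integrals gives

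$$
\int_1^t\frac{\mathcal R(t')}{2t'^2}\,dt'=\frac1\pi\int_0^\infty ds\,\frac{4\sin^2(s/2)}{s^2}\left[Q(s/t)-Q(s)\right].
$$

The kernel integrates to $\pi$, and $Q(\Omega)\le C(1+|\ln\Omega|)$. Dividing by $\ln t$ and using dominated convergence proves Eq. (17).

*The insulator.* For $W>2$, the localization bound (S4) applies to $H$ itself, so $\langle x^2(t)\rangle$ is bounded. Averaging Eq. (F1) over time and using Fatou's lemma gives $\int\mathcal M/(E-E')^2<\infty$. Hence $\int_0^\infty\sigma\,d\omega/\omega$ is finite at every $T>0$, and $\bar\sigma=0$.
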